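\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\Grad}{\mathrm{Gr}^{\mathrm{ad}}}
\newcommand{\conc}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[An elementary construction of reflective operators]
{An elementary construction of reflective prolate-spheroidal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since the discovery of the prolate-spheroidal phenomenon in time-band limiting, there has been a search for integral operators that commute with differential operators. Casper, Gr\"unbaum, Yakimov and Zurri\'an proved that the integral operator attached to any point of Wilson's adelic Grassmannian does so up to a reflection, and they gave two bounds for the order of the differential operator. Their proof relies on the classification of rings of differential operators on singular curves.

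We give a short elementary proof of their theorem, including both bounds. A reflected operator satisfying the first bound is written down as a product of five factors. To reach the minimum of the two bounds, we replace the algebraic geometry by a count of pairs of integers.
\end{abstract}
\maketitle

\section{Background}
\subsection{Commuting integral and differential operators}
Landau, Pollak and Slepian \cite{SP,LP} studied the sinc kernel by means of a second order differential operator that commutes with it. Tracy and Widom \cite{TW} did the same for the Airy kernel. Both kernels are built from functions that are bispectral in the sense of Duistermaat and Gr\"unbaum \cite{DG}. Gr\"unbaum and Yakimov \cite{GY} proposed a general way to pass from bispectrality to commutativity, and Casper and Yakimov \cite{CY} carried it out for large classes of self-adjoint bispectral functions.

In rank one, Casper, Gr\"unbaum, Yakimov and Zurri\'an \cite{CGYZ} removed the self-adjointness assumption by working on semi-infinite contours and allowing a reflection $z\mapsto -z$. The purpose of this paper is to give a simpler proof of their main theorem.

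\subsection{Wilson's Grassmannian and its involutions}\label{1.2}
Let $C=\bigoplus_{\lambda\in\bbc}C_\lambda$ be a finite dimensional space of functionals, where $C_\lambda$ consists of linear combinations of the functionals $f\mapsto f^{(j)}(\lambda)$. Put $n_\lambda=\dim C_\lambda$ and $q(z)=\prod_\lambda(z-\lambda)^{n_\lambda}$. The \emph{adelic Grassmannian} $\Grad$ is the set of all spaces
\[
W=q(z)^{-1}\{f\in\bbc[z]:\chi(f)=0\text{ for all }\chi\in C\}.
\]
The least value of $\dim C$ in such a presentation of $W$ is denoted by $\deg W$.

Let $P(x,\partial_x)$ be the monic operator of order $\dim C$ with kernel $\{\chi(e^{xz}):\chi\in C\}$. By the Wronskian formula its coefficients are rational. The \emph{wave function} and the (pseudo-differential) \emph{wave operator}
\[
\psi_W(x,z)=q(z)^{-1}Pe^{xz},\qquad \Phi_W=P\,q(\partial_x)^{-1}
\]
depend only on $W$. We write $\dag$ for the formal adjoint, so that $(c\,\partial^j)^\dag=(-\partial)^jc$. Wilson \cite{W93} constructed involutions $a$ and $b$ of $\Grad$, called adjoint and bispectral, which satisfy
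\begin{equation}\label{wilson}
\Phi_{aW}=(\Phi_W^\dag)^{-1},\qquad \psi_{bW}(x,z)=\psi_W(z,x);
\end{equation}
see also \cite[\S1.4]{BHY}. Both involutions occur in the statement of the main theorem, and \eqref{wilson} is the only result on $\Grad$ that our proofs use.

Section \ref{results} states Theorems A--C. Section \ref{darboux} draws the consequences of \eqref{wilson} that we need. Theorem C is proved in Section \ref{growth}, and Theorems A and B in Section \ref{reflect}. Section \ref{examples} contains examples.

\section{Statement of Results}\label{results}
\subsection{The reflection theorem}
Let $W\in\Grad$ and put $\psi_W^\dag=\psi_{aW}$. Throughout, $\Gamma_1$ and $\Gamma_2$ are smooth contours which start at $r$ and $t$ respectively and go to $+\infty$ inside a horizontal strip. We assume that $\psi_W(x,-z)$ and $\psi_W^\dag(x,-z)$ have no poles on $\Gamma_1\times\Gamma_2$. Define
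\[
K_W(z,\xi)=\int_{\Gamma_1}\psi_W(x,-z)\psi_W^\dag(x,-\xi)\,dx,\qquad
(T_Wf)(z)=\int_{\Gamma_2}K_W(z,\xi)f(\xi)\,d\xi .
\]
The first integral converges for $\Re(z+\xi)>0$. Elsewhere $K_W$ denotes its meromorphic continuation, which is given by \eqref{kernel} below.

\begin{definition}[\cite{CGYZ}]
The operator $T_W$ \emph{reflects} a differential operator $R(z,\partial_z)$ with rational coefficients if
\begin{equation}\label{refl}
R(-z,-\partial_z)\,T_Wf=T_W\big(R(\xi,\partial_\xi)f\big)
\end{equation}
for all $f$ in a dense subspace of $L^2(\Gamma_2)$.
\end{definition}

Our dense subspace consists of all compactly supported functions of class $C^{\ord R}$ on $\Gamma_2$, with no boundary condition at $t$. The \emph{Fourier algebra} $\mathcal F_z(\psi_W)$ is the set of operators $R(z,\partial_z)$ such that $R\psi_W=S\psi_W$ for some operator $S(x,\partial_x)$. Put
\[
d(W)=\max(1,\ \deg W+\deg aW).
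\]

\begin{thmA}
For every $W\in\Grad$, the operator $T_W$ reflects a non-constant operator $R_{r,t}\in\mathcal F_z(\psi_W)$ of order at most $\min(d(W),d(bW))$. Moreover,
\begin{enumerate}[\rm(a)]
\item $R_{r,t}$ depends on the contours only through their endpoints $r$ and $t$;
\item its coefficients are rational in $r$, $t$ and $z$.
\end{enumerate}
\end{thmA}

This is \cite[Theorem A]{CGYZ}, where $h(W)=2\lceil(\deg W+\deg aW)/2\rceil$ appears in place of $d(W)$. We have $d(W)\le h(W)$ except at the base point $W=\bbc[z]$. There $h(W)=0$ has to be read as $1$, the order found in \cite[\S6.1]{CGYZ}, because a reflected function $\phi$ satisfies $\phi(-z)=\phi(\xi)$ and so is constant.

As in \cite{CGYZ}, part (b) means that $R_{r,t}$ is obtained by specializing one operator defined over $\bbc(r,t)$. We show that direct substitution works outside a finite set of pairs $(r,t)$, and that at those pairs it suffices to rescale before passing to the limit.

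\subsection{A product formula}
Reflected operators can also be written in closed form.

\begin{thmB}
Let $\alpha$ and $\beta$ be nonzero polynomials, of degrees $i$ and $j$, such that $\alpha(z)\psi_W^\dag(x,-z)$ and $\beta(z)\psi_W(x,z)$ are entire in $z$. Then
\begin{equation}\label{product}
R=\alpha(z)\,(\partial_z-r)^{i}\,(z-t)^{\max(i,j)}\,(\partial_z-r)^{j}\,\beta(z)
\end{equation}
belongs to $\mathcal F_z(\psi_W)$ and is reflected by $T_W$. One can take $i=\deg aW$ and $j=\deg W$.
\end{thmB}

This formula alone gives all of Theorem A except the bound $d(bW)$. Its coefficients are polynomials in $r,t,z$, and its order is $i+j$ for all $r$ and $t$. By taking common denominators $\alpha$ and $\beta$, we get one operator that is reflected by any finite family $T_{W_1},\dots,T_{W_N}$. This is \cite[Theorem D(i)]{CGYZ}.

\subsection{A lower bound for Fourier algebras}
A \emph{Fourier pair} for $W$ is a pair of operators $S(x,\partial_x)$, $R(z,\partial_z)$ with $S\psi_W=R\psi_W$, whose coefficients are rational and have poles only where $\psi_W$ does.

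\begin{thmC}
For all $\ell,m\ge0$, the Fourier pairs with $\ord R\le\ell$ and $\ord S\le m$ form a space of dimension at least
\[
(\ell+1)(m+1)-2\deg W\cdot\deg aW .
\]
\end{thmC}

\subsection{Strategy of the proofs}
Integration by parts shows that $R$ is reflected if $(S,R)$ is a Fourier pair, $S$ produces no boundary term at $r$, and $R$ produces none at $t$. This criterion comes from \cite{GY,CY,CGYZ}. So does the idea of comparing the number of boundary conditions with the dimension of a space of pairs.

The difficulty in \cite{CGYZ} lies in that dimension. There the Fourier algebra is identified with the ring of differential operators on a torsion free sheaf over a singular curve. Its growth is expressed through the invariant of Letzter and Makar-Limanov \cite{LML}. That invariant is evaluated by theorems of Berest and Wilson \cite{BW}, which rest on the Calogero--Moser decomposition of $\Grad$ \cite{W98}. The inequality of Theorem C then follows when $\ell$ or $m$ is large enough.

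We use none of this theory. To prove Theorem C we count the matrix entries that must vanish for $R$ to preserve the local conditions defining $W$. The sets of valuations that enter the count are the ones used to compute the differential genus in \cite[\S8]{BW}.

Theorem B needs no count at all. Placing an operator between the two factors of a Darboux transformation is a standard device \cite{BHY,CY}. The closest precedent for \eqref{product} is the proof of \cite[Theorem D]{CGYZ}. It surrounds an unknown operator with polynomials and powers of $\partial_z-r$, and finds that operator by a dimension count. Our observation is that a power of $z-t$ suffices.

\section{Darboux factorizations and Fourier pairs}\label{darboux}
\subsection{The factorization}
Fix presentations of $W$ and $aW$ of minimal dimension, with data $(C,q,P)$ and $(C_1,q_1,P_1)$ as in \S\ref{1.2}. Put
\[
\wt q(z)=q_1(-z),\qquad \wt P=P_1^\dag,\qquad \psi=\psi_W,\qquad \psi^*(x,z)=\psi_W^\dag(x,-z).
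\]
Let $n=\deg W$ and $\wt n=\deg aW$, and let $\wt n_\lambda$ be the order of vanishing of $\wt q$ at $\lambda$. The first identity in \eqref{wilson} says that
\begin{equation}\label{factor}
\wt PP=\wt q(\partial_x)q(\partial_x).
\end{equation}
Together with its adjoint and the definition of the wave functions, this gives
\begin{equation}\label{four}
\begin{aligned}
Pe^{xz}&=q(z)\psi, &\qquad \wt P\psi&=\wt q(z)e^{xz},\\
\wt P^\dag e^{-xz}&=\wt q(z)\psi^*, &\qquad P^\dag\psi^*&=q(z)e^{-xz}.
\end{aligned}
\end{equation}
Let $X$ be the set of poles of the coefficients of $P$, and $Z$ the set of zeros of $q$.

\begin{lemma}\label{poles}
{\rm(i)} The elements of $C_\lambda$ involve only derivatives of order less than $n_\lambda+\wt n_\lambda$.

{\rm(ii)} The exact denominators in $z$ of $\psi$ and $\psi^*$ are $q$ and $\wt q$, and both have zero set $Z$. The poles of $\psi$ in $x$ form the set $X$, and those of $\psi^*$ lie in $X$.
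\end{lemma}

\begin{proof}
Part (i) holds because $\ker P\subseteq\ker\wt q(\partial_x)q(\partial_x)$.

The space $C$ contains no evaluation $f\mapsto f(\lambda)$. Otherwise the functionals $f\mapsto\chi((z-\lambda)f)$, $\chi\in C$, would give a presentation of $W$ with $n_\lambda$ lowered by one. Hence $Pe^{\lambda x}\ne0$ for all $\lambda$, so no factor of $q$ cancels in $\psi$. Also $\wt n_\lambda>0$ for $\lambda\in Z$, since otherwise (i) would force $C_\lambda$ to contain every derivative of order less than $n_\lambda$, including the evaluation. The same arguments for $aW$ show that no factor of $\wt q$ cancels in $\psi^*$, and that the zeros of $\wt q$ lie in $Z$.

The poles of $\psi$ in $x$ are those of $P$. The operator $\wt P$ is obtained from \eqref{factor} by dividing by the monic operator $P$. So its poles lie in $X$, and so do those of $\psi^*$.
\end{proof}

Thus $\Gamma_1$ avoids $X$, the contours $\pm\Gamma_2$ avoid $Z$, and in a Fourier pair $S$ and $R$ are regular outside $X$ and $Z$ respectively.

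\subsection{Adjoints of Fourier pairs}
A nonzero operator in $x$ with rational coefficients is injective on $\bbc(x,z)e^{\pm xz}$, since it raises the degree in $z$ by exactly its order. The same holds with $x$ and $z$ exchanged. In particular each member of a Fourier pair determines the other. If one of them is constant, the pair is a multiple of $(1,1)$.

\begin{lemma}\label{adjoint}
Every Fourier pair satisfies $S^\dag\psi^*=R^\dag\psi^*$.
\end{lemma}

\begin{proof}
Put $M=\wt PSP$ and $N=qR\wt q$. By \eqref{four} we have $Me^{xz}=Ne^{xz}$. After division by $e^{xz}$, the left side is polynomial in $z$ and the right side is polynomial in $x$. So both equal a polynomial $\sum c_{ij}x^iz^j$. This means that $M=\sum c_{ij}x^i\partial_x^j$ and $N=\sum c_{ij}z^j\partial_z^i$, and therefore
\[
M^\dag e^{-xz}=\sum c_{ij}(-\partial_x)^j(-\partial_z)^ie^{-xz}=N^\dag e^{-xz}.
\]
By \eqref{four} this reads $\wt q\,P^\dag S^\dag\psi^*=\wt q\,P^\dag R^\dag\psi^*$, and $P^\dag$ is injective on $\bbc(x,z)e^{-xz}$.
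\end{proof}

\section{The growth of Fourier algebras via valuations}\label{growth}
In this section we prove Theorem C. It is not needed for Theorem B.

\subsection{The count at one point}
Fix $\lambda\in Z$, put $u=z-\lambda$, and let
\[
W_\lambda=q^{-1}\{f\in\bbc[[u]]:\chi(f)=0\text{ for all }\chi\in C_\lambda\}.
\]
By Lemma \ref{poles}(i),
\begin{equation}\label{window}
u^{\wt n_\lambda}\bbc[[u]]\subseteq W_\lambda\subseteq u^{-n_\lambda}\bbc[[u]].
\end{equation}
The second inclusion has codimension $n_\lambda$, so the first has codimension $\wt n_\lambda$. The \emph{valuation} of a nonzero Laurent series in $u$ is its lowest exponent.

\begin{lemma}\label{local}
Consider the differential operators $R$ on $\bbc((u))$ that lower valuations by at most $\ell$. Among them, the inclusion $RW_\lambda\subseteq W_\lambda$ is ensured by at most $\binom{\ell+1}{2}+2n_\lambda\wt n_\lambda$ homogeneous linear conditions.
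\end{lemma}

\begin{proof}
Let $E\subset\bbz$ be the set of valuations of the nonzero elements of $W_\lambda$, and call the other integers \emph{gaps}. By \eqref{window}, $E$ consists of all integers $\ge\wt n_\lambda$ together with $\wt n_\lambda$ smaller ones $s_0<s_1<\cdots$. These satisfy $i-n_\lambda\le s_i\le i$.

For each $s\in\bbz$ choose a series $e_s$ of valuation $s$, with $e_s\in W_\lambda$ when $s\in E$. Every Laurent series has a unique expansion in the $e_s$, and it lies in $W_\lambda$ exactly when no gap occurs in this expansion. The expansion of $Re_s$ involves only the $e_{s'}$ with $s'\ge s-\ell$. So it suffices to set one coefficient equal to zero for each pair in the set
\[
\{(s,s'):\ s\in E,\ \ s'\notin E,\ \ s-s'\le\ell\}.
\]

If $E$ is replaced by $\bbn=\{0,1,\dots\}$, this set has $\binom{\ell+1}{2}$ elements. Pass from $\bbn$ to $E$ by sliding $0$ down to $s_0$, then $1$ down to $s_1$, and so on. This takes at most $n_\lambda\wt n_\lambda$ steps, in each of which an element changes places with the gap just below it. In such a step a pair (element, gap) can enter the set only if its difference was $\ell+1$ and one of its members moves. There is at most one such pair for the moving element, and at most one for the moving gap. Hence each step adds at most two pairs.
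\end{proof}

\subsection{Proof of Theorem C}
Consider the operators $R=\sum_{j=0}^\ell c_j(z)\partial_z^j$ in which $c_j$ is rational, is $O(z^m)$ at infinity, and has finite poles only in $Z$, each of order at most $\ell-j$. By partial fractions they form a space of dimension
\[
(\ell+1)(m+1)+|Z|\binom{\ell+1}{2}.
\]
At every $\lambda\in Z$ they lower valuations by at most $\ell$. By Lemma \ref{local}, those that preserve all the $W_\lambda$ form a subspace of dimension at least
\[
(\ell+1)(m+1)-2\sum_{\lambda\in Z}n_\lambda\wt n_\lambda\ \ge\ (\ell+1)(m+1)-2n\wt n .
\]

It remains to complete each such $R$ to a Fourier pair with $\ord S\le m$. For $\chi\in C$ we have $\chi(q\psi)=P\chi(e^{xz})=0$. So for $x\notin X$ the Laurent series of $\psi$ at each $\lambda\in Z$ lies in $W_\lambda$, and hence so does that of $R\psi$. It follows that $e^{-xz}qR\psi$ has no finite poles in $z$. It is therefore a polynomial in $z$ of degree at most $n+m$, whose coefficients are rational in $x$ with poles in $X$. Equivalently,
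\[
qR\psi=B(x,\partial_x)e^{xz}
\]
for an operator $B$ of order at most $n+m$ with poles in $X$.

For $\chi\in C_\lambda$ we have $B\chi(e^{xz})=\chi(qR\psi)=0$, because $R\psi\in W_\lambda$. Thus $B$ annihilates $\ker P$. Division by the monic operator $P$ gives $B=SP$, where $S$ has order at most $m$ and poles in $X$. Then $R\psi=q^{-1}SPe^{xz}=S\psi$. \qed

\section{Reflective integral operators}\label{reflect}
\subsection{Boundary terms}
The \emph{bilinear concomitant} of a differential operator $D$ is the unique bilinear differential expression $\conc_D$ satisfying Lagrange's identity
\[
(Df)\,g-f\,D^\dag g=\partial\,\conc_D(f,g).
\]
It is a combination of products $f^{(i)}g^{(j)}$ with $i+j<\ord D$, and its coefficients are regular wherever those of $D$ are. By uniqueness,
\begin{equation}\label{leibniz}
\conc_{AB}(f,g)=\conc_A(Bf,g)+\conc_B(f,A^\dag g).
\end{equation}
We say that $D$ is \emph{free at} $c$ if its coefficients are regular at $c$ and $\conc_D(f,g)(c)=0$ for all $f,g$. A sum of operators that are free at $c$ is free at $c$.

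\begin{lemma}\label{free}
Let $D=\phi_0A_1\phi_1\cdots A_p\phi_p$, where the functions $\phi_k$ and the coefficients of the operators $A_k$ are holomorphic at $c$. If each product $\phi_{k-1}\phi_k$ vanishes at $c$ to order at least $\ord A_k$, then $D$ is free at $c$.
\end{lemma}

\begin{proof}
By \eqref{leibniz}, $\conc_D(f,g)=\sum_k\conc_{A_k}(\phi_kf_k,\phi_{k-1}g_k)$ for some functions $f_k,g_k$ regular at $c$. In each term of the $k$-th summand, fewer than $\ord A_k$ derivatives fall on $\phi_k$ and $\phi_{k-1}$ together. So one of these two factors still vanishes at $c$.
\end{proof}

The following is the criterion of \cite[\S5.2]{CGYZ}. We include its proof.

\begin{proposition}\label{criterion}
Let $(S,R)$ be a Fourier pair such that $S$ is free at $r$ and $R$ is free at $t$. Then $T_W$ reflects $R$.
\end{proposition}

\begin{proof}
Suppose first that $\Re(z+\xi)>0$. The integrand $\psi(x,-z)\psi^*(x,\xi)$ of $K_W$ is $e^{-x(z+\xi)}$ times a rational function. By Cauchy's theorem we may assume that $\Gamma_1$ ends in a horizontal ray, on which the integrand and its derivatives decay exponentially. Lagrange's identity for $P$, together with \eqref{four}, gives
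\begin{equation}\label{kernel}
q(-z)K_W(z,\xi)=q(\xi)\frac{e^{-r(z+\xi)}}{z+\xi}-\conc_P\big(e^{-xz},\psi^*(x,\xi)\big)\Big|_{x=r}.
\end{equation}
So $K_W$ continues meromorphically to $\bbc^2$, with poles only where $z+\xi=0$, $-z\in Z$ or $\xi\in Z$.

Since $S$ is regular on $\Gamma_1$ and free at $r$, integration by parts and Lemma \ref{adjoint} give
\begin{align*}
R(-z,-\partial_z)K_W
&=\int_{\Gamma_1}(S\psi)(x,-z)\,\psi^*(x,\xi)\,dx\\
&=\int_{\Gamma_1}\psi(x,-z)\,(S^\dag\psi^*)(x,\xi)\,dx
=R(\xi,\partial_\xi)^\dag K_W .
\end{align*}
The equality of the two ends persists under continuation. Multiply it by a compactly supported $f\in C^{\ord R}(\Gamma_2)$ and integrate by parts along $\Gamma_2$. There is no boundary term, because $R$ is regular on $\Gamma_2$ and free at $t$. This proves \eqref{refl} whenever $-z\notin\Gamma_2\cup Z$, and so at every $z\in\Gamma_2$ for which $K_W(z,\cdot)$ has no pole on $\Gamma_2$.
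\end{proof}

\subsection{Proofs of Theorems A and B}
\begin{proof}[Proof of Theorem A]
By removing leading terms one at a time, an operator of order at most $\ell$ can be written uniquely as
\[
D=\sum_{j=0}^{\ell}\partial^{\lfloor j/2\rfloor}\,\phi_j\,\partial^{\lceil j/2\rceil}.
\]
The $\phi_j$ are fixed linear combinations of the coefficients of $D$ and their derivatives. By Lemma \ref{free}, $D$ is free at a point $c$ where its coefficients are regular, provided that
\begin{equation}\label{conditions}
\phi_j^{(i)}(c)=0\qquad\text{for }0\le j\le\ell,\ \ 0\le i<\lceil j/2\rceil .
\end{equation}
These are $\lfloor(\ell+1)^2/4\rfloor$ linear conditions.

Let $d=d(W)$, $r\notin X$ and $t\notin Z$. Consider the Fourier pairs in which both orders are at most $d$, and impose \eqref{conditions} on $S$ at $r$ and on $R$ at $t$. By Theorem C and the inequality $4n\wt n\le d^2$, the solutions form a space of dimension at least
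\begin{equation}\label{count}
(d+1)^2-2n\wt n-\frac{(d+1)^2}{2}\ \ge\ \frac{(d+1)^2-d^2}{2}\ >\ 1 .
\end{equation}
Hence there is a non-constant pair with $S$ free at $r$, $R$ free at $t$, and both orders at most $d(W)$.

By \eqref{wilson}, exchanging $x$ and $z$ turns Fourier pairs for $bW$ into Fourier pairs for $W$. So the same argument, applied to $bW$ with $r$ and $t$ exchanged, gives such a pair with both orders at most $d(bW)$. Use whichever bound is smaller. By Proposition \ref{criterion}, $T_W$ reflects the resulting operator $R$. Only the endpoints of the contours entered its construction, which proves (a).

For (b), use \eqref{count} to fix a finite dimensional space $\mathcal V$ of pairs of the allowed orders, which does not contain $(1,1)$ and whose dimension exceeds the number of conditions. This space does not depend on $r$ and $t$. In a basis of $\mathcal V$ the conditions form a matrix whose entries are rational in $r,t$ and regular for $r\notin X$, $t\notin Z$. It has a nonzero null vector $v(r,t)$ over $\bbc(r,t)$, which we scale to have polynomial entries with no common factor. This vector defines $R_{r,t}$.

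The operator $R_{r,t}$ is non-constant wherever $v\ne0$, that is, outside a finite set. Let $(r_0,t_0)$ be an admissible pair in that set. The vector $v(r,t_0)$ is not identically zero, because the entries of $v$ have no common factor. Divide it by the highest power of $r-r_0$ that divides it, and let $r\to r_0$. By continuity, the limit is a nonzero null vector at $(r_0,t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{poles}(ii), the hypothesis says that $\wt q$ divides $\alpha$ and $q$ divides $\beta$. In particular $\alpha=\wt q$ and $\beta=q$ are allowed. The operators
\[
A=P\circ(\beta/q)(\partial_x),\qquad B=(\alpha/\wt q)(\partial_x)\circ\wt P
\]
have orders $j$ and $i$, and poles in $X$. By \eqref{four} they satisfy $Ae^{xz}=\beta(z)\psi$ and $B\psi=\alpha(z)e^{xz}$. Put $k=\max(i,j)$ and
\[
S=A\,(x-r)^j(\partial_x-t)^k(x-r)^i\,B .
\]
Then
\begin{align*}
S\psi&=\alpha(z)\,A\,(x-r)^j(\partial_x-t)^k(x-r)^ie^{xz}\\
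&=\alpha(z)(\partial_z-r)^i(z-t)^k(\partial_z-r)^jAe^{xz}=R\psi .
\end{align*}
By Lemma \ref{free}, $S$ is free at $r$ because $k\le i+j$, and $R$ is free at $t$ because $k\ge i$ and $k\ge j$. Now apply Proposition \ref{criterion}.
\end{proof}

\begin{remark}\label{better}
Unequal orders give a better bound. If we take $m=2\ell+1$ in Theorem C, the left side of \eqref{count} becomes $\frac34(\ell+1)^2-2n\wt n$. The same applies to $bW$ with $\ell$ and $m$ exchanged. So the order in Theorem A can be taken to be at most $\sqrt{(8\kappa+4)/3}$, where
\[
\kappa=\min(\deg W\cdot\deg aW,\ \deg bW\cdot\deg abW).
\]
\end{remark}

\begin{remark}
The same pairs serve in the Fourier picture of \cite[\S2.2]{CGYZ}. Let $r,t$ be real, with $[r,\infty)$ disjoint from $X$ and $i[t,\infty)$ disjoint from $Z$. For $f\in C_c^\infty((t,\infty))$ put
\[
(U_Wf)(z)=\int_r^\infty\psi(x,iz)\int_t^\infty\psi^*(x,i\xi)f(\xi)\,d\xi\,dx .
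\]
The inner integral and its derivatives decay rapidly in $x$. So the two integrations by parts in Proposition \ref{criterion} remain valid, and they show that $U_W$ commutes with $R_{r,it}(iz,-i\partial_z)$ on such $f$.
\end{remark}

\section{Examples}\label{examples}
\subsection{The first Bessel function}
Let $\psi_W=\psi_W^\dag=(1-\frac1{xz})e^{xz}$. Formula \eqref{kernel} and Theorem B with $\alpha=\beta=z$ give
\[
K_W=e^{-r(z+\xi)}\Big(\frac1{z+\xi}+\frac1{rz\xi}\Big),\qquad
R=z(\partial_z-r)(z-t)(\partial_z-r)z .
\]
Direct differentiation confirms that
\[
R(-z,-\partial_z)K_W=e^{-r(z+\xi)}\,\frac{z\xi\,(z-\xi+2t)}{(z+\xi)^3}=R(\xi,\partial_\xi)^\dag K_W .
\]

\subsection{Two families of polynomial tau functions}
The tau functions $x^3-3t_3$ and $x^4-12xt_3+12t_2^2$ are treated in \cite[\S6.3 and \S6.4]{CGYZ}. In both families $z^2\psi_W$ and $z^2\psi_W^\dag$ are entire in $z$. By Theorem B, all of the corresponding integral operators reflect
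\[
z^2(\partial_z-r)^2(z-t)^2(\partial_z-r)^2z^2 .
\]
On expansion, this product is exactly the fourth order operator whose coefficients are listed in \cite[\S6.4]{CGYZ}. It also serves for the first family, where the operator independent of $t_3$ given in \cite[\S6.3]{CGYZ} has order six. If dependence on $t_2$ and $t_3$ is allowed, Remark \ref{better} with $\kappa\le4$ gives order at most three for both families. This agrees with the third order operator computed there for the first one.

\begin{thebibliography}{99}

\bibitem{BHY} B.~Bakalov, E.~Horozov and M.~Yakimov, \emph{Bispectral algebras of commuting ordinary differential operators}, Comm. Math. Phys. \textbf{190} (1997), 331--373.

\bibitem{BW} Yu.~Berest and G.~Wilson, \emph{Differential isomorphism and equivalence of algebraic varieties}, in: Topology, Geometry and Quantum Field Theory, London Math. Soc. Lecture Note Ser. \textbf{308}, Cambridge Univ. Press, 2004, 98--126.

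\bibitem{CGYZ} W.~R.~Casper, F.~A.~Gr\"unbaum, M.~Yakimov and I.~Zurri\'an, \emph{Reflective prolate-spheroidal operators and the adelic Grassmannian}, arXiv:2003.11616.

\bibitem{CY} W.~R.~Casper and M.~Yakimov, \emph{Integral operators, bispectrality and growth of Fourier algebras}, J. Reine Angew. Math. \textbf{766} (2020), 151--194.

\bibitem{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem{GY} F.~A.~Gr\"unbaum and M.~Yakimov, \emph{The prolate spheroidal phenomena and bispectrality}, arXiv:math-ph/0303041.

\bibitem{LP} H.~J.~Landau and H.~O.~Pollak, \emph{Prolate spheroidal wave functions, Fourier analysis and uncertainty II}, Bell System Tech. J. \textbf{40} (1961), 65--84.

\bibitem{LML} G.~Letzter and L.~Makar-Limanov, \emph{Rings of differential operators over rational affine curves}, Bull. Soc. Math. France \textbf{118} (1990), 193--209.

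\bibitem{SP} D.~Slepian and H.~O.~Pollak, \emph{Prolate spheroidal wave functions, Fourier analysis and uncertainty I}, Bell System Tech. J. \textbf{40} (1961), 43--63.

\bibitem{TW} C.~A.~Tracy and H.~Widom, \emph{Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. \textbf{159} (1994), 151--174.

\bibitem{W93} G.~Wilson, \emph{Bispectral commutative ordinary differential operators}, J. Reine Angew. Math. \textbf{442} (1993), 177--204.

\bibitem{W98} G.~Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. \textbf{133} (1998), 1--41.

\end{thebibliography}
\end{document}
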